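\documentclass[twocolumn,aps,amsmath,amssymb,prd]{revtex4}
\newcommand{\CP}{\mathbb{C}P^{N-1}}
\newcommand{\Pres}{\mathcal{P}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{The pressure of the $\mathbb{C}P^{N-1}$ model including all quantum instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the pressure of the $\CP$ model in 1+1 dimensions at large $N$ and arbitrary vacuum angle, summing over any number of quantum instantons. The known next-to-leading order pressure turns negative at $T\simeq M/(2\ln N)$, where $M$ is the mass of the charged particles. In this region we obtain three orders of the $1/N$ expansion. The leading term is the pressure of the one-dimensional Coulomb gas. When it is expressed through $M$ and the zero-temperature topological susceptibility $\chi$, it has no correction of relative order $1/N$, and we find the $1/N^2$ correction in closed form. We also calculate $\chi/M^2$ to next-to-leading order and the first correction to the action of the quantum instanton. The entropy is positive, and the term missing from the earlier pressure is of order $M^2/N$.
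\end{abstract}

\maketitle

\section{Introduction}

Instanton effects in QCD can be calculated at high temperature, where the coupling is weak and large instantons are screened~\cite{GPY}. No such control is available in the confining regime. The $\CP$ model in 1+1 dimensions has long been used to study this problem, since it is asymptotically free, has instantons, confines, and can be solved in a $1/N$ expansion~\cite{DAdda,Witten}.

Affleck~\cite{Affleck} found that at nonzero temperature the large-$N$ effective action has stationary points with integer topological charge $Q$, called quantum instantons. At low temperature they are the kinks of a one-dimensional sine-Gordon theory. Pruisken, Burmistrov and Shankar~\cite{PBS} studied the $\theta$ dependence of this theory in its Coulomb gas form, with couplings taken at leading order in $1/N$. The pressure of such a gas is a Mathieu eigenvalue, as shown by Edwards and Lenard~\cite{EL}. Monin, Shifman and Yung~\cite{MSY} noted that thermal string breaking sets in when $T$ is of the order of the mass gap divided by $\ln N$. Other work has dealt with the large-$N$ limit on a torus~\cite{Aguado,Bolognesi} and with the crossover on the lattice~\cite{Fujimori}.

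The pressure at next-to-leading order (NLO) in $1/N$ was calculated by Andersen, Boer and Warringa~\cite{ABW} from the Gaussian fluctuations around $A_\mu=0$. At low temperature it is negative, and so is the entropy. They attributed this to the sectors with $Q\neq0$. They estimated the missing term for $N=2$ by a comparison with the $\mathrm{O}(3)$ model, and bounded it from below for other $N$ by requiring a positive entropy. A direct calculation was left open.

In this article we carry out that calculation at large $N$. The Gaussian approximation fails where $N^2e^{-M/T}$ is of order one, up to logarithms. There the leading term of the pressure follows by combining Refs.~\cite{Affleck,PBS,EL}. Our main result, Eqs.~(\ref{eq:main})--(\ref{eq:ab}), gives the next two orders, which to our knowledge have not been obtained before. Its absolute error in the crossover is of order $M^2/N^4$, up to logarithms. This is to be compared with $M^2/N$ for the NLO pressure and $M^2/N^2$ for the leading-order Coulomb gas. The only inputs are the zero-temperature observables $M$ and $\chi$. We work throughout within the $1/N$ expansion, so error terms refer to the first omitted order and are not rigorous bounds.

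Section II defines the model and shows that the restriction to $Q=0$ does not by itself change the pressure. The effective action is derived in Sec.~III and turned into a Hamiltonian in Sec.~IV. The ratio $\chi/M^2$ is calculated in Sec.~V. Section VI contains the pressure and the checks on it, and Sec.~VII our conclusions.

\section{The $\CP$ model}

The model has $N$ complex fields $\phi_i$ of fixed length, coupled to a $\mathrm{U}(1)$ gauge field without a kinetic term. We impose the constraint with a field $\sigma$, integrated along the imaginary direction. Integration over the $\phi_i$ gives
\begin{equation}
S_{\rm eff}=N\,\mathrm{Tr}\ln(-\mathcal{D}^2+\sigma)
-\frac{N}{2g_b^2}\int\dd^2x\,\sigma+i\theta Q .
\label{eq:Seff}
\end{equation}
Here $\mathcal{D}_\mu=\partial_\mu+iA_\mu$, $F=\partial_1A_0-\partial_0A_1$ and $Q=\int\dd^2x\,F/2\pi$. Euclidean time has period $\beta=1/T$. We write $\vartheta=\theta/2\pi$ and take $|\vartheta|\le\frac12$. In terms of the free energy density $f$,
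\begin{equation}
\Pres=f(0,\theta)-f(T,\theta),\qquad
\chi=\partial_\theta^2f(0,\theta)\big|_{\theta=0}.
\end{equation}

The stationary point with $A_\mu=0$ has $\sigma=m_T^2$, and we set $m=m_{T=0}$. The propagators of $\sigma$ and of the transverse gauge field are $-1/(N\Gamma)$ and $1/(N\Delta)$. Here $\Gamma(k)$ is the one-loop bubble of two scalar propagators and~\cite{DAdda,ABW}
\begin{equation}
\Delta(k)=(k^2+4m_T^2)\,\Gamma(k)-1/\pi .
\label{eq:Delta}
\end{equation}
At $T=0$ and small momentum,
\begin{equation}
\Gamma\simeq\frac{1}{4\pi m^2},\qquad
\Delta\simeq\frac{k^2}{12\pi m^2}\Big(1-\frac{k^2}{10m^2}\Big).
\label{eq:smallk}
\end{equation}
We denote the NLO pressure of Ref.~\cite{ABW} by $\Pres_G$. It consists of the leading term and the renormalized sum-integral of $-\frac12\ln(\Gamma\Delta/k^2)$.

The pole of $1/\Delta$ produces a linear potential. At $\theta=\pi$ and large $N$, however, there are two degenerate vacua with opposite electric fields. The charged particles are then unconfined kinks between these vacua, with $N$ states for each sign of the charge~\cite{Coleman,Witten}. We define $M$ as their exact mass, so that $M=m[1+O(1/N)]$.

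The role of the topological sectors can be settled for every $N$. Put the model on a periodic lattice with an even number of spatial sites, the nearest-neighbor action and $\mathrm{U}(1)$ link variables. Let $2\pi Q$ be the sum of the $n_p$ plaquette angles, each taken in $(-\pi,\pi)$. Then $Z(\theta)=\sum_QZ_Qe^{-i\theta Q}$ with $Z_Q\ge0$ and $|Q|\le n_p/2$. Cut the lattice along two thermal circles into halves that are mirror images. The reflection reverses the plaquette angles, so for fixed fields on the cuts the integrals over the two halves are complex conjugates. Hence $Z(\theta)\ge0$, and its Fourier coefficients obey $Z_Q\le Z_0$. It follows that
\begin{equation}
Z_0\le Z(\theta=0)\le(n_p+1)Z_0 .
\label{eq:sectors}
\end{equation}
In the limit of infinite length, the sector $Q=0$ therefore has exactly the pressure of the full theory at $\theta=0$. This is a form of the known fact that fixing the topology is a finite-volume effect~\cite{Brower}. What $\Pres_G$ lacks are large local fluctuations of the gauge field, such as instanton--anti-instanton pairs, and these are already present at $Q=0$.

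\section{Effective action}

We choose the gauge in which $A_0=T\varphi(x)$ is time independent and $A_1$ has no static mode. The field $\varphi$ is an angle, and a quantum instanton is a kink in which it changes by $2\pi$. We consider temperatures for which
\begin{equation}
\zeta=e^{-y}\ll1,\qquad y=M/T=O(\ln N).
\end{equation}
Powers of $y$ are suppressed in estimates of orders in $N$ and $\zeta$.

At $\zeta=0$ the propagators of $\sigma$ and $F$ have no singularity before the threshold $k^2=-4m^2$. They are short ranged, and so is the propagator of the nonstatic modes of $A_1$, which are proportional to $F/k_0$. Only $\varphi$ has long-range correlations. As usual in dimensional reduction~\cite{BN}, we integrate out everything else, including the short-wavelength modes of $\varphi$. The diagrams are expanded in $\zeta$ and in derivatives of $\varphi$, and power divergences from the separation of scales are dropped. This gives a local Lagrangian.

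Its terms carry three labels $(l,d,n)$. The first is the number of loops of $\sigma$ and gauge propagators, which gives a factor $N^{1-l}$. The second is the number of derivatives. Apart from the $\theta$ term it is even, by the symmetry $x\to-x$. The third is the power of $\zeta$. A charged line gives a factor $\zeta e^{\pm i\varphi}$ each time it wraps the thermal circle. A wrapping $\sigma$ or $F$ propagator gives $\zeta^2$, because of its threshold. Terms with $n=0$ are thus those of the zero-temperature action and contain $\varphi$ only through $F=T\varphi'$. Terms with $d=0$ and $n=1$ are multiples of $\cos\varphi$.

The kinetic term is of order $N\varphi'^2$, so $\varphi$ changes by an amount of order one over a distance of order $N/m$. The potential $N\zeta\cos\varphi$ competes with it when $\zeta\sim N^{-2}$. In this region a general term has the size $N^{1-l-d-2n}$. Relative to the leading terms it is suppressed by $N^{-j}$, with
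\begin{equation}
j=l+d+2n-2 .
\label{eq:j}
\end{equation}
Apart from a temperature-independent constant, the terms with $j\le2$ are
\begin{equation}
\begin{split}
&(l,2,0),\quad(l,0,1)\quad\text{with } l=0,1,2,\\
&(0,4,0),\quad(0,2,1),\quad(0,0,2).
\end{split}
\label{eq:list}
\end{equation}
The first line contains only the operators $F^2$ and $\cos\varphi$. The action is therefore $\beta\int\dd x\,\mathcal{L}$, where
\begin{equation}
\mathcal{L}=\frac{F^2}{4\kappa}-2\kappa q\cos\varphi+i\vartheta F+N\mathcal{L}_2 .
\label{eq:L}
\end{equation}
All loops reside in the constant $\kappa$ and the function $q(T)$, which we fix in Sec.~IV. The term $\mathcal{L}_2$ is the second line of Eq.~(\ref{eq:list}). It has $l=0$, so it follows from Eq.~(\ref{eq:Seff}) for static fields, with $\sigma$ at its stationary value. Since it has $j=2$, we need not distinguish $m$ from $M$ in it.

Each Matsubara mode sees the potential $U=(k_0+T\varphi)^2+\sigma$. To second order in derivatives,
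\begin{equation}
\mathrm{Tr}\,e^{-t(-\partial_x^2+U)}
=\int\frac{\dd x}{\sqrt{4\pi t}}\,e^{-tU}\Big(1-\frac{t^3}{12}U'^2\Big).
\end{equation}
The shift $u=\sigma-m^2$ will turn out to be of order $N^{-2}$, so its derivatives first enter at $j=4$. After Poisson summation over $k_0$, the density of $\mathrm{Tr}\ln(-\mathcal{D}^2+\sigma)$ is
\begin{multline}
-\sum_{\ell\in\mathbb{Z}}e^{i\ell\varphi}\int\frac{\dd t}{4\pi t^2}\,
e^{-t\sigma-\ell^2\beta^2/4t}\\
\times\Big[1-F^2\Big(\frac{t^2}{6}-\frac{\ell^2\beta^2t}{12}\Big)\Big].
\label{eq:winding}
\end{multline}
Four derivatives are needed only for $\ell=0$. The constant-field factor $Ft/\sinh Ft$ gives $-7F^4/(720\pi m^6)$, and Eq.~(\ref{eq:smallk}) gives $-F'^2/(240\pi m^4)$.

The integrals in Eq.~(\ref{eq:winding}) are modified Bessel functions, and we abbreviate $K_\nu=K_\nu(y)$. By the zero-temperature gap equation, the terms that contain $u$ are
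\begin{equation}
-\frac{u^2}{8\pi m^2}+uR,\qquad
R=\frac{K_0}{\pi}\cos\varphi-\frac{F^2}{24\pi m^4}.
\end{equation}
They are stationary at $u=4\pi m^2R$, where they equal $2\pi m^2R^2$. We add the two four-derivative terms, the $F^2$ terms with $\ell=\pm1$, and the potential terms with $\ell=\pm2$. This yields
\begin{align}
\mathcal{L}_2={}&-\frac{F^4}{160\pi m^6}-\frac{F'^2}{240\pi m^4}\nonumber\\
&+\frac{yK_1-(y^2+2)K_0}{12\pi m^2}\,F^2\cos\varphi\nonumber\\
&+\frac{2m^2}{\pi}K_0^2\cos^2\varphi-\frac{m^2}{\pi y}K_1(2y)\cos2\varphi .
\label{eq:L2}
\end{align}
Equation (\ref{eq:winding}) also gives the leading values of the two couplings,
\begin{equation}
\kappa\simeq\eta m^2,\qquad q\simeq\frac{6K_1}{\eta^2y},\qquad
\eta\equiv\frac{6\pi}{N}.
\label{eq:LO}
\end{equation}

\section{Effective Hamiltonian}

We now regard $x$ as time. The integral over $\varphi$, with all its windings, then describes a quantum particle on a circle. We write its Hamiltonian as $\beta\kappa(h+\eta^2h_2)$, so that $f/\kappa$ is the lowest eigenvalue of $h+\eta^2h_2$, up to a constant. The first three terms of Eq.~(\ref{eq:L}) give
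\begin{equation}
h=p^2-2q\cos\varphi,\qquad p=-i\partial_\varphi+\vartheta ,
\label{eq:h}
\end{equation}
acting on $2\pi$-periodic functions. The operator $p$ is the electric flux.

We need $\mathcal{L}_2$ to first order only. A field redefinition then allows us to replace $F'$ by its value from the lowest-order equation of motion, $F'=4\kappa^2\beta q\sin\varphi$. The change of the Hamiltonian is $\beta N\mathcal{L}_2$ evaluated at $F^2=-4\kappa^2p^2$. Using Eq.~(\ref{eq:LO}), we find
\begin{align}
h_2={}&-\frac35p^4-\frac25y^2q^2\sin^2\varphi+Aq\,\mathcal{O}\nonumber\\
&+\frac13y^2r^2q^2\cos^2\varphi-\frac16ywq^2\cos2\varphi ,
\label{eq:h2}
\end{align}
where
\begin{equation}
\begin{split}
&r=K_0/K_1,\qquad w=K_1(2y)/K_1^2,\\
&A=\tfrac13y\,[(y^2+2)r-y].
\end{split}
\label{eq:rwA}
\end{equation}
The operator $\mathcal{O}$ is an ordering of $p^2\cos\varphi$. Different Hermitian orderings differ by a multiple of $\cos\varphi$, which can be absorbed in $q$. We choose
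\begin{equation}
\mathcal{O}=\tfrac12\{p^2,\cos\varphi\}-\tfrac14\cos\varphi ,
\end{equation}
which has no matrix element between $p=\frac12$ and $p=-\frac12$.

The loop corrections to $\kappa$ and $q$ can now be found by matching. At $\zeta=0$ the Hamiltonian is diagonal in $p$, and
\begin{equation}
f(0,\theta)-f(0,0)=\kappa\big(\vartheta^2-\tfrac35\eta^2\vartheta^4\big).
\label{eq:vac}
\end{equation}
Hence $\kappa=2\pi^2\chi$. The ratio of the $\theta^4$ and $\theta^2$ coefficients is $-27/(5N^2)$, in agreement with Ref.~\cite{DelDebbio}.

The function $q$ does not depend on $\theta$, so we may fix it at $\theta=\pi$. There the states $p=\pm\frac12$ are degenerate. To first order in $q$ they are mixed only by $-2q\cos\varphi$, because of our choice of $\mathcal{O}$. This gives $\Pres=\kappa q+O(q^2)$.

In the full theory, the term linear in $\zeta$ is the pressure of a dilute gas of kinks. Lorentz invariance fixes their dispersion relation, so the weight of a kink per unit length is exactly
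\begin{equation}
\nu=N\int\frac{\dd k_1}{2\pi}\,e^{-\beta\sqrt{k_1^2+M^2}}=\frac{NM}{\pi}K_1(y).
\end{equation}
Kinks and antikinks must alternate. In a length $L$ their partition function is thus $2\cosh\nu L$, and $\Pres=T\nu$. We conclude that
\begin{equation}
\kappa=2\pi^2\chi,\qquad q=\frac{NMT\,K_1(M/T)}{2\pi^3\chi}.
\label{eq:match}
\end{equation}
These two relations account for all diagrams in the first line of Eq.~(\ref{eq:list}).

\section{Zero-temperature parameters}

The model has a single scale, so $\kappa/M^2$ is a function of $N$. Here we calculate the constant $c$ in
\begin{equation}
\frac{\kappa}{M^2}=\frac{6\pi}{N}\Big[1+\frac cN+O(N^{-2})\Big].
\label{eq:ratio}
\end{equation}
The NLO susceptibility was first obtained by Campostrini and Rossi~\cite{CR}, in units of a correlation length. We need it in units of $M$. We set $m=1$ and $s=k^2$, and define
\begin{equation}
I_n(s)=\int_0^1\frac{\dd v}{[1+v(1-v)s]^n},\quad J=(s+4)I_1-4 .
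\end{equation}
Then $4\pi\Gamma=I_1$ and $4\pi\Delta=J$. Let $\bar\sigma$ be the expectation value of $\sigma$ at NLO. It will cancel in the ratio.

We have $M^2=\bar\sigma+\Sigma$, where $\Sigma$ is the self-energy at the on-shell momentum $(i,0)$. In the gauge $A_1=0$ the propagator of $A_0$ is $k^2/(Nk_1^2\Delta)$. The two exchange diagrams and the seagull diagram add up to
\begin{equation}
N\Sigma=\int\frac{\dd^2k}{(2\pi)^2}\,\frac{k^2}{k^4+4k_0^2}
\Big[\frac1\Gamma+\frac{k^2+4}{\Delta}\Big].
\label{eq:Sigma}
\end{equation}
At $\theta=\pi$ the electric fields on the two sides of a kink are opposite, which corresponds to the Coulomb kernel $-\kappa|x|$. In momentum space this means that we exclude the strip $|k_1|<\epsilon$ and drop the term proportional to $1/\epsilon$.

It is more convenient to exclude the disk $|k|<\epsilon$. In the part of the strip outside the disk the integrand tends to $12\pi/k_0^2$, so this region contributes
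\begin{equation}
\frac{12\pi}{(2\pi)^2}\int_{-\epsilon}^{\epsilon}
\frac{2\,\dd k_1}{\sqrt{\epsilon^2-k_1^2}}=6 .
\end{equation}
We subtract this amount and average over the direction of $k$. With $B=1/I_1+(s+4)/J$, the result is
\begin{equation}
N\Sigma=-6+\int_0\dd s\Big[\frac{B}{\sqrt{s(s+4)}}-\frac{6}{s^{3/2}}\Big],
\label{eq:Sigma2}
\end{equation}
where an ultraviolet cutoff on $s$ is understood.

For $\kappa$ we need the Gaussian determinant in a constant field $F$. The scalar propagator at separation $z$ is a phase times
\begin{equation}
g(z)=\int_0^\infty\frac{F\,\dd t}{4\pi\sinh Ft}
\exp\Big(-t-\frac{Fz^2}{4\tanh Ft}\Big),
\end{equation}
which obeys $\nabla^2g=(1+F^2z^2/4)g$ for $z\ne0$. The bubble is the Fourier transform of $g^2$. With $t=t_1+t_2$,
\begin{multline}
4\pi\Gamma_F=\int\frac{F\,\dd t_1\dd t_2}{\sinh Ft}\\
\times\exp\Big(-t-s\,\frac{\sinh Ft_1\sinh Ft_2}{F\sinh Ft}\Big).
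\end{multline}
Expansion in $F$ gives $4\pi\Gamma_F=I_1+F^2\gamma+O(F^4)$, where
\begin{equation}
\gamma=-\frac13I_3+\frac2s\,(I_2-2I_3+I_4).
\end{equation}

Let $a_\mu=F\epsilon_{\mu\nu}z_\nu/2$. For $z\neq0$ the gauge-field kernel is
\begin{equation}
2(g\,\partial_\mu\partial_\nu g-\partial_\mu g\,\partial_\nu g)+4a_\mu a_\nu g^2 .
\end{equation}
By the equation for $g$ it is transverse, and its trace is $(4-\nabla^2+2F^2z^2)g^2$. Therefore
\begin{equation}
\Delta_F=(k^2+4-2F^2\nabla_k^2)\Gamma_F-1/\pi .
\end{equation}
This vanishes at $k=0$ through order $F^2$, as it must, because $\gamma(0)=-\frac13$ and $I_1'(0)=-\frac16$. The kernel that mixes $\sigma$ and $A_\mu$ is $2a_\mu g^2$ up to a sign, and its Fourier transform has modulus $|F\nabla_k\Gamma_F|$. The NLO action density is thus
\begin{equation}
\frac12\int\frac{\dd^2k}{(2\pi)^2}\ln\big[\Gamma_F\Delta_F+F^2(\nabla_k\Gamma_F)^2\big].
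\end{equation}
Adding its $F^2$ coefficient to the leading one, we get
\begin{multline}
\frac1{4\kappa}=\frac{N}{24\pi\bar\sigma}
+\int_0\frac{\dd s}{8\pi}\Big\{\gamma B\\
+\frac4J\Big[\frac{sI_1'^2}{I_1}-2(sI_1')'\Big]\Big\}.
\label{eq:kappa}
\end{multline}
Equations (\ref{eq:Sigma2}) and (\ref{eq:kappa}) give
\begin{multline}
c=6-\int_0^\infty\dd s\,\Big\{\Big[3\gamma+\frac1{\sqrt{s(s+4)}}\Big]B\\
+\frac{12}J\Big[\frac{sI_1'^2}{I_1}-2(sI_1')'\Big]-\frac6{s^{3/2}}\Big\}.
\label{eq:c}
\end{multline}

The integrand is $O(s^{-1/2})$ at small $s$. At large $s$ we have $B\sim s/\ln s$. The recursion $n(s+4)I_{n+1}=2+2(2n-1)I_n$ gives $3\gamma=-1/s+2/s^2+O(s^{-3}\ln s)$, and both terms cancel against the expansion of $1/\sqrt{s(s+4)}$. The ultraviolet divergences of the two separate calculations therefore cancel, and $c$ is finite.

\section{Contribution of quantum instantons to the pressure}

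Let $\lambda(q,\vartheta)$ be the lowest eigenvalue of $h$, and let $\lambda'=\partial\lambda/\partial q$. In standard notation~\cite{DLMF}, $4\lambda$ is the Mathieu characteristic value with parameter $4q$ and exponent $2\vartheta$. The correction to $\lambda$ is $\eta^2\langle h_2\rangle$, taken in the ground state $\psi$ of $h$. We now express it through $\lambda$ and $\lambda'$.

Put $V=-2q\cos\varphi$, $X=\langle\sin^2\varphi\rangle$ and $C=\langle\cos\varphi\rangle=-\lambda'/2$. The density $\rho=|\psi|^2$ is periodic and obeys
\begin{equation}
\partial_\varphi^3\rho=4(V-\lambda)\,\partial_\varphi\rho+2\rho\,\partial_\varphi V .
\end{equation}
Multiplying by $\sin\varphi$ and integrating by parts, we find $(1-4\lambda)C=4q(2-3X)$. Together with $p^2\psi=(\lambda-V)\psi$, this gives
\begin{align}
\langle p^4\rangle&=\lambda^2+4q\lambda C+4q^2(1-X),\\
\langle\mathcal{O}\rangle&=(\lambda-\tfrac14)C+2q(1-X)=qX .
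\end{align}
We insert these values in Eq.~(\ref{eq:h2}) and subtract the result from the vacuum energy (\ref{eq:vac}). The pressure is
\begin{equation}
\Pres=2\pi^2\chi\Big[\vartheta^2-\lambda
-\frac{36\pi^2}{N^2}\Big(\lambda_2+\frac35\vartheta^4\Big)\Big],
\label{eq:main}
\end{equation}
with $q$ given by Eq.~(\ref{eq:match}) and
\begin{multline}
\lambda_2=-\frac35\lambda(\lambda-2q\lambda')
+\Big(a+\frac23b\Big)q^2\\
+\frac{b}{24}\,q\lambda'(1-4\lambda).
\label{eq:lambda2}
\end{multline}
In terms of the functions in Eq.~(\ref{eq:rwA}), the coefficients are
\begin{equation}
\begin{split}
a&=\tfrac13y^2r^2-\tfrac16yw-\tfrac{12}5,\\
b&=A-\tfrac25y^2-\tfrac13y^2r^2+\tfrac13yw+\tfrac{12}5 .
\end{split}
\label{eq:ab}
\end{equation}
This is our main result. It contains no explicit term of relative order $1/N$.

The omitted operators have $j\ge3$, so for $q\sim1$ the relative error is $O(N^{-3})$. This remains true for $q\ll1$. Away from $\theta=\pi$ the omitted contributions start at order $q^2$, like the pressure itself, and at $\theta=\pi$ the linear term is fixed by the matching. For $q\gg1$ the largest omitted terms are $(1,0,2)$ and $(0,0,3)$. Altogether the relative error is $O(N^{-3}+\zeta/N+\zeta^2)$. The crossover $q\sim1$ lies at $y=2\ln N-\frac32\ln\ln N+O(1)$.

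The result can be checked on both sides of the crossover. For $\theta=0$ and $q\ll1$ we have $\lambda\simeq-2q^2$ and $X\simeq\frac12$, so that
\begin{equation}
\Pres\simeq2\kappa q^2\Big[1+\eta^2\Big(\frac35-\frac A4+\frac{y^2}{10}-\frac{y^2r^2}{12}\Big)\Big].
\label{eq:smallq}
\end{equation}
Since $r=1-1/(2y)+\dots$, the coefficient of $\eta^2$ is $-\frac1{12}y^3+\frac{17}{120}y^2+O(y)$.

This must be the pressure of a dilute gas of mesons. A meson consists of two particles with energies $\omega=\sqrt{k_1^2+M^2}$. By Eq.~(\ref{eq:smallk}) their potential is $\kappa|x|+(\frac16-\frac15)\eta\,\delta(x)$, where the two contact terms come from $\sigma$ and gauge-field exchange. The classical pressure is $T\nu^2\int\dd x\,e^{-\beta\kappa|x|}=2\kappa q^2$. The contact terms give the relative correction $\eta^2y^2/60$. The first quantum correction~\cite{Wigner} is
\begin{equation}
-\frac{\beta^2}{12}\big\langle2\kappa\delta(x)\big\rangle\langle\omega''\rangle
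=-\frac{\eta^2y^3}{12}\Big(1-\frac3{2y}+\dots\Big).
\end{equation}
Because $\frac18+\frac1{60}=\frac{17}{120}$, both coefficients agree with Eq.~(\ref{eq:smallq}). The correction becomes of order one only at $T\sim MN^{-2/3}$, where individual meson levels are resolved.

For $q\gg1$ the Mathieu eigenvalue is~\cite{DLMF}
\begin{multline}
\lambda=-2q+\sqrt q-\frac1{16}+O(q^{-1/2})\\
-\frac{16}{\sqrt\pi}\,q^{3/4}e^{-8\sqrt q}\big[\cos\theta+O(q^{-1/2})\big],
\label{eq:largeq}
\end{multline}
where the first line is independent of $\theta$. Equation (\ref{eq:lambda2}) then contains the term $\frac12(b-\frac{12}5)q^{3/2}$. In $\Pres_G$, half-integer powers of $\zeta$ arise only from the zero of the static function $\Delta(0,k_1)$ at $k_1=im_D$, which contributes $-Tm_D/2$. To leading order in $1/N$ our result therefore predicts the Debye mass
\begin{equation}
m_D^2=24m^2yK_1\Big[1+\frac{6K_1}{y}\Big(b-\frac{12}5\Big)+O(\zeta^2)\Big].
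\label{eq:mD}
\end{equation}
On the other hand, the static bubble is
\begin{equation}
\Gamma(0,k_1)=T\sum_{k_0}\frac1{E(k_1^2+4E^2)},\quad E^2=k_0^2+m_T^2 ,
\label{eq:static}
\end{equation}
with $m_T^2\simeq m^2(1+4K_0)$. Inserting it in Eq.~(\ref{eq:Delta}) gives
\begin{multline}
\pi\Delta\simeq2y\big[K_1-2yK_0^2+2K_1(2y)\big]\\
+\big[1+2yK_1-2(y^2+2)K_0\big]\frac{k_1^2}{12m^2}-\frac{k_1^4}{120m^4}.
\end{multline}
The zero of this expression reproduces Eq.~(\ref{eq:mD}), which checks the whole function $b(y)$.

We can now identify the origin of the negative pressure. To leading order in the crossover,
\begin{equation}
\Pres_G=\kappa\,(2q-\sqrt q),
\end{equation}
which is the harmonic approximation to $h$. It is negative for $q<\frac14$, and it decreases with $T$ for $q<\frac1{16}$. Its minimum is $-\kappa/8=-3\pi M^2/(4N)$. For such $q$ the wave function covers the whole circle, and the harmonic approximation does not apply.

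The full pressure has neither defect. The eigenvalue $\lambda$ is concave in $q$, being a minimum of linear functions. For $q>0$ it is smaller than $\lambda(0,\vartheta)=\vartheta^2$, since a constant function has energy $\vartheta^2$ and is not an eigenfunction. It follows that $\lambda'<0$. As $q$ increases with $T$, the leading pressure $\kappa(\vartheta^2-\lambda)$ and entropy density $-\kappa\lambda'\,\dd q/\dd T$ are strictly positive. The corrections are relatively small at large $N$ and do not change these signs.

At $\theta=0$ and to leading order, the term missing from Ref.~\cite{ABW} is
\begin{equation}
\Pres-\Pres_G=\frac{6\pi M^2}{N}\big[\sqrt q-2q-\lambda(q,0)\big].
\label{eq:missing}
\end{equation}
The bracket vanishes at $q=0$, exceeds $\frac18$ at $q=\frac1{16}$, and tends to $\frac1{16}$ at large $q$. It is thus bounded and has its peak in the crossover. In units of $T^2$ the peak is of order $\ln^2N/N$. This slow decrease may explain the weak $N$ dependence of the lower bounds in Ref.~\cite{ABW}.

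For $q\gg1$ the instantons are dilute and can be separated from the anharmonic corrections. By Eq.~(\ref{eq:largeq}), those with $Q=\pm1$ contribute
\begin{equation}
\Pres_{\rm inst}=32\pi^{3/2}\chi\,q^{3/4}e^{-S}\cos\theta ,
\label{eq:inst}
\end{equation}
where $S=8\sqrt q$ in the sine-Gordon approximation. The correction to $S$ is the integral of $\eta^2h_2$ along the kink, with its value at $p=\varphi=0$ subtracted. In the variable $\xi=\beta\kappa x$, the kink has $\sin(\varphi/2)=1/\cosh(2\sqrt q\,\xi)$ and $p^2=-4q\sin^2(\varphi/2)$. The integral of $p^4$ is $\frac{32}3q^{3/2}$, and those of $qp^2\cos\varphi$ and $q^2\sin^2\varphi$ are both $\frac43q^{3/2}$. Hence
\begin{equation}
S=8\sqrt q\,\Big[1+\frac{K_1}{y}\Big(b-\frac{36}5\Big)+O(\zeta^2+\zeta/N)\Big].
\label{eq:S}
\end{equation}
The same shift follows by inserting Eq.~(\ref{eq:largeq}) in Eq.~(\ref{eq:lambda2}). It is of order $N\zeta^{3/2}$, so the sine-Gordon amplitude is accurate only for $\zeta\ll N^{-2/3}$. With Eq.~(\ref{eq:S}), the relative error of Eq.~(\ref{eq:inst}) tends to zero throughout $N^{-2}\ll\zeta\ll N^{-2/5}$.

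Finally, we join the crossover to temperatures of order $M$, where $\Pres_G$ is valid. By Eqs.~(\ref{eq:Delta}) and (\ref{eq:static}), $\Delta(0,k_1)$ increases monotonically with $k_1^2$, from $-\infty$ at $k_1^2=-4m_T^2-16\pi^2T^2$ to a positive value at $k_1=0$. Its single zero in this interval defines $m_D$ at every temperature. Let
\begin{equation}
\Pres_r=\Pres_G+\frac{Tm_D}2,\qquad q_T=\frac{\Pres_r^2}{T^2m_D^2}.
\end{equation}
Then
\begin{equation}
\Pres\simeq\frac{\Pres_r}{2q_T}\big[\vartheta^2-\lambda(q_T,\vartheta)\big]
\label{eq:uniform}
\end{equation}
holds in both regions. To see this, note that $\Pres_r$ contains only integer powers of $\zeta$, so that $\Pres_r=2\kappa q[1+O(1/N+\zeta)]$. Likewise $Tm_D=2\kappa\sqrt q\,[1+O(1/N+\zeta)]$. For $\zeta<1/N$, Eq.~(\ref{eq:uniform}) thus agrees with Eq.~(\ref{eq:main}) up to a relative error $O(1/N)$. For $\zeta>1/N$ we have $q_T\gtrsim N$, and Eq.~(\ref{eq:largeq}) reduces it to $\Pres_G+O(1/N)$, which is the accuracy of the NLO calculation. Its relative error is therefore $O(1/N)$ in the whole range, up to logarithms, and $O(1/N^2)$ at fixed $T/M$.

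\section{Summary and Conclusions}

We have calculated the large-$N$ pressure of the $\CP$ model, with all quantum instantons included, in the temperature range where the NLO result is unphysical. Through relative order $1/N^2$, the loops of the auxiliary fields only renormalize two couplings, and these are fixed by $\chi$ and $M$. The remaining correction is given in closed form by Eqs.~(\ref{eq:main})--(\ref{eq:ab}). With Eq.~(\ref{eq:c}), $\Pres/M^2$ is an explicit function of $T/M$, $\theta$ and $N$ through relative order $1/N$. At the next order one needs a single further zero-temperature number, the $1/N^2$ term of Eq.~(\ref{eq:ratio}), which we have not calculated.

The entropy is positive. At large $N$, Eq.~(\ref{eq:missing}) replaces the lower bound of Ref.~\cite{ABW}, and Eqs.~(\ref{eq:inst}) and (\ref{eq:S}) give the low-temperature contribution of the $Q=\pm1$ instantons that was asked for there. The negative pressure came from treating the angle $\varphi$ as a Gaussian variable.

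Our corrections are governed by $(6\pi/N)^2(M/T)^3/12$, so the expansion is not quantitative for small $N$. For the $\mathbb{C}P^1$ model only Eq.~(\ref{eq:sectors}) applies. It shows that the difference between the NLO pressures of the $\mathrm{O}(3)$ and $\mathbb{C}P^1$ models cannot be identified with a contribution of the sectors with $Q\neq0$.

\end{document}
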